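\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{axiom}{Axiom}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}

\title{Phase transition theorems for random quotients of hyperbolic groups with arbitrary torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every non-elementary hyperbolic group, and for each of the three usual models of random relators, we find the number of relators at which a random quotient starts to collapse. No hypothesis is made on torsion. The threshold is located up to a factor polynomial in the length of the relators, a precision which is new even for free groups. Below the threshold the quotient is non-elementary hyperbolic. Above it the quotient need not be trivial: it can be infinite and non-hyperbolic on a whole interval of densities.
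\end{abstract}

\section*{Introduction}

How many random relations can a hyperbolic group withstand?

Let $G$ be a non-elementary hyperbolic group generated by $a_1,\ldots,a_m$. Put $q=2m-1$, and let $g$ be the exponential growth rate of $G$. Draw $N$ independent relators $R=(r_1,\ldots,r_N)$, and let $G_R$ be the quotient of $G$ by their normal closure. In the three usual models each relator is uniformly distributed among
\begin{itemize}
\item the words of length $\ell$ (\emph{plain model});
\item the reduced words, or else the cyclically reduced words, of length $\ell$ (\emph{reduced model});
\item the elements of $G$ of norm between $\ell-L$ and $\ell$, where $L\geq2$ may depend on $\ell$ (\emph{geodesic model}).
\end{itemize}
The \emph{density} is $d$ when $N=\lfloor b^{d\ell}\rfloor$, where $b$ is respectively $2m$, $q$ and $e^g$.

Gromov~\cite{Gro} discovered that random quotients of a free group pass from hyperbolic to trivial at density $1/2$. Ollivier~\cite{Oll04} gave a complete proof and extended the result to hyperbolic groups. He showed that with high probability $G_R$ is non-elementary hyperbolic below a critical density, and has order at most $2$ above it. The critical density is $1-\theta$, $1-\eta$ or $1/2$ according to the model, where $\theta$ and $\eta$ are the gross cogrowth and the cogrowth of $G$.

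This theorem has two limitations. First, it assumes that torsion is \emph{harmless}: every torsion element outside the virtual centre $E$ (the largest finite normal subgroup of $G$) has a finite or virtually cyclic centralizer. An example in \cite[Appendix~C]{Oll04} shows that otherwise the critical density of the plain model can be smaller. Ashcroft \cite[Question~1]{Ash} asked whether, in the geodesic model with $1/3<d<1/2$, the quotients of a group with harmful torsion are still infinite, and still hyperbolic.

Second, the transition is located only up to a factor $e^{o(\ell)}$ in $N$. For free groups and reduced words, Duchin, Jankiewicz, Kilmer, Leli\`evre, Mackay and S\'anchez~\cite{DJ} proved hyperbolicity and, following Kozma, triviality, respectively for
\begin{equation}\label{DJbounds}
N\leq q^{\ell/2-10^5\ell^{2/3}(\log_q\ell)^{1/3}}
\qquad\text{and}\qquad
N\geq q^{\ell/2}\,\ell^{-1/4}\log_q\ell .
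\end{equation}

\bigskip

We remove the hypothesis on torsion and reduce the gap to a polynomial factor. For a subgroup $H$ of $G$, let $\rho_H$ be the spectral radius of the simple random walk on $G/H$. Define $\xi_H\geq\sqrt q$ by $\xi_H+q/\xi_H=2m\rho_H$, and let $g_H$ be the exponential growth rate of $H$ for the word norm of $G$. Set
\[
\Lambda_H=\frac1{\rho_H}\ \ \text{(plain)},\qquad
\Lambda_H=\frac q{\xi_H}\ \ \text{(reduced)},\qquad
\Lambda_H=e^{\min(g/2,\,g-g_H)}\ \ \text{(geodesic)}.
\]
Let $\HH$ consist of the trivial subgroup $1$ and of the centralizers $Z(u)$ of the torsion elements $u\notin E$. This family is finite up to conjugacy. Put
\[
\Lambda=\min_{H\in\HH}\Lambda_H .
\]

\begin{thm}[Threshold for random quotients]\label{main}
Let $G$ be any non-elementary hyperbolic group, with any finite generating set. In each of the three models there is a constant $C$ such that the following hold for all large $\ell$ and all $N\geq1$.
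\begin{enumerate}
\item[(i)] With probability at least $1-\ell^CN\Lambda^{-\ell}$, the group $G_R$ is non-elementary hyperbolic, and no element of $G\setminus E$ of norm at most $\log\ell$ becomes trivial in it.
\item[(ii)] Let $H\in\HH$. With probability at least $1-\ell^C\Lambda_H^{\ell}/N$, the image of $H$ in $G_R$ contains every word of even length. In the geodesic model this image is all of $G_R$.
\end{enumerate}
\end{thm}

For $H=1$, part (ii) says that $G_R$ has order at most $2$. For $H=Z(u)$ it says that all the commutators $[u,x]$ with $x$ of even length become trivial. One of them lies outside $E$, since $u$ has infinitely many conjugates. So the conclusion of (i) holds with high probability when $N\leq\ell^{-C-1}\Lambda^\ell$, and fails with high probability when $N\geq\ell^{C+1}\Lambda^\ell$.

The critical density for (i) is therefore $d_c=\log_b\Lambda$. In the geodesic model, for instance,
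\[
d_c=\min\Big(\frac12,\ 1-\max_{H\in\HH}\frac{g_H}{g}\Big).
\]
It is always positive, because the members of $\HH$ are quasiconvex of infinite index, so that $\rho_H<1$ by~\cite{Kap} and $g_H<g$ by~\cite{DFW}.

The numbers $\log_b\Lambda_1$ are Ollivier's densities $1-\theta$, $1-\eta$ and $1/2$. If $H$ is finite or virtually cyclic, then $g_H=0$, and $\rho_H=\rho_1$ by amenability. Thus harmless torsion implies $\Lambda=\Lambda_1$, and the next statement contains the three theorems of~\cite{Oll04} for non-elementary groups.

\begin{cor}[Hyperbolic or trivial]\label{dichotomy}
Suppose that $\Lambda=\Lambda_1$. There is a constant $C$ such that, with probability tending to $1$, the group $G_R$ is non-elementary hyperbolic if $N\leq\ell^{-C}\Lambda^\ell$, and has order at most $2$ if $N\geq\ell^{C}\Lambda^\ell$.

In particular, a free group with $(2m-1)^{\ell/2}\ell^{-C}$ random reduced or cyclically reduced relators of length $\ell$ is non-elementary hyperbolic with probability tending to $1$.
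\end{cor}

By the second bound in \eqref{DJbounds}, the last assertion is optimal for reduced words, up to the value of $C$.

\bigskip

It is natural to hope that for every hyperbolic group a single density separates hyperbolic quotients from trivial ones. This is false. Beyond $d_c$ one meets random quotients of arbitrary finitely presented groups.

\begin{thm}[Beyond the threshold]\label{beyond}
Let $Q$ be a finitely presented group. There is a non-elementary hyperbolic group $G$, mapping onto $Q$, with the following property. For each $\eps>0$, $G$ has a generating set such that, in each of the three models and at each density $d>\eps$, with probability tending to $1$ the map $G_R\to Q_R$ has a central kernel of order at most $2$.

For $Q=F_2\times F_2$ the generating set can be chosen so that, in each model and for $\eps<d<1/2-\eps$, the group $G_R$ is infinite and not hyperbolic with probability tending to $1$.
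\end{thm}

The cases $Q=1$ and $Q=F_2\times F_2$ answer both parts of Ashcroft's question in the negative.

\paragraph{What remains open.} The authors of~\cite{DJ} hope for a threshold that is exact up to a constant factor. We do not reach this: the power of $\ell$ in the threshold is not determined here, and in general the value $N=\Lambda^\ell$ itself lies in the range where Theorem~\ref{main} is silent.

\paragraph{Relation to earlier work.} The scheme of the proof is Ollivier's. From~\cite{Oll04} we take the cutting of a diagram along short paths, the matching of subwords, the special treatment of a relator matched with itself, the ordering of relators by multiplicity, and the use of the local-global principle. The observation that a large centralizer makes a torsion element central is also his. The idea of examining each relator through a single face comes from \cite[Chapter~V]{Oll05}.

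We replace his apparent length by a square-summable weight, and we pay only a polynomial factor for each face, even in diagrams with polynomially many faces. In the word models the weight is a Green function close to its radius of convergence, and our Axiom~\ref{ax4} is a crude form of the Ancona inequalities, for which see~\cite{Gou}. The groups of Theorem~\ref{beyond} come from a variant of the construction of Rips~\cite{Rips}.

\section{Definitions and notation}

\subsection{Hyperbolic groups}

A \emph{letter} is one of the $2m$ symbols $a_i^{\pm1}$. The generators are allowed to be trivial or repeated in $G$. The length of a word $w$ is $\abs w$, and the word norm of $x\in G$ is $\norm x$. Throughout, $\ell$ is large, and the constants in $O(\cdot)$ depend neither on $\ell$ nor on the relators or their number.

We identify each $x\in G$ with its lexicographically first geodesic word. Its prefix of length $t$ is written $x(t)$; this prefix is again such a word. We put $x[s,t]=x(s)^{-1}x(t)$.

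Fix an integer $\delta\geq1$ such that geodesic triangles are $\delta$-thin. This means that two points on two sides, at the same distance $t$ from the common vertex, are $\delta$-close whenever $t$ is at most the Gromov product at that vertex. The three points where $t$ equals the Gromov product are the \emph{internal points} of the triangle.

We use the following standard facts. For the first three see \cite[Chapters III.H and III.$\Gamma$]{BH}.
\begin{enumerate}
\item[(H1)] Each point of a geodesic is within $O(\log(n+2))$ of any path with the same endpoints that is made of $n$ geodesic segments.
\item[(H2)] Two conjugate elements $u,v$ are conjugate by an element of norm $O(\norm u+\norm v+1)$. There are finitely many conjugacy classes of finite subgroups.
\item[(H3)] Centralizers are quasiconvex. If $u$ has infinite order, then $Z(u)$ is virtually cyclic, and each of its cosets has $O(n+1)$ points in a ball of radius $n$. This bound is uniform in $u$, because $Z(u)$ has a cyclic subgroup of bounded index and stable norms of infinite order elements are bounded below.
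\item[(H4)] A non-elementary quasiconvex subgroup $H$ has between $c^{-1}e^{g_Hn}$ and $ce^{g_Hn}$ elements of norm at most $n$, for some constant $c$~\cite{Coo}. An elementary subgroup has $O(n+1)$ such elements.
\item[(H5)] If $f$ is supported in the ball of radius $n$, then convolution by $f$ on $L^2(G)$ has norm at most $(n+2)^{O(1)}\norm f_2$~\cite{dlH}.
\end{enumerate}
The subgroup $E$ consists of the elements with finitely many conjugates~\cite{Ols}. By submultiplicativity, the sphere of radius $n$ in $G$ has at least $e^{gn}$ elements.

\subsection{Random walks and reduced words}

Let $\mu^n$ be the law of the simple random walk on $G$ at time $n$. Let $\sigma_n$ be the sum of all reduced words of length $n$, acting on $L^2(G/H)$. The operator $\sigma_1$ is self-adjoint of norm $2m\rho_H$, and
\[
\rho_H=\limsup\mu^n(H)^{1/n}\geq\rho_1\geq\sqrt q/m .
\]
We have $\sigma_n=p_n(\sigma_1)$, where $\sum_n p_n(t)z^n=(1-z^2)/(1-tz+qz^2)$. Write $t=\alpha+\alpha'$ with $\alpha\alpha'=q$. Then $p_n=h_n-h_{n-2}$, where $h_n=\sum_{j=0}^n\alpha^j\alpha'^{\,n-j}$. For $\xi\geq\sqrt q$ this gives
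\begin{equation}\label{cheb}
\abs{p_n(t)}\leq2(n+1)\xi^n\ \text{ if }\abs t\leq\xi+q/\xi,
\qquad
\abs{p_n(t)}\geq\xi^n\ \text{ if }\abs t=\xi+q/\xi .
\end{equation}
On the free group $F_m$, the function $f(w)=\xi^{-\abs w}$ satisfies $\sum_a f(wa)\leq(\xi+q/\xi)f(w)$, the sum being over the letters. By induction on $n$, for each reduced word $w$,
\begin{equation}\label{freecount}
\#\{\text{words of length $n$ freely equal to }w\}\leq(\xi+q/\xi)^n\,\xi^{-\abs w}.
\end{equation}

\section{Outline of the argument}

Suppose that $n$ relators bound a diagram with short boundary. Apart from $O(n\log\ell)$ letters, they are then glued to one another along $O(n)$ pairs of segments. In a typical pair, the later segment is determined by the earlier one up to $\ell^{O(1)}$ choices. We call the earlier segment free and the later one bound.

The law of a relator will be at most $\Lambda^{-\ell}$ times a product of weights $\Phi(x)$, one for each of its segments $x$. Multiply this by $\Phi(x)$ for each free segment, and divide it by $\Phi(x)$ for each bound one. Over the whole diagram these corrections cancel in pairs. For a single relator they make the sum over each segment polynomial: $\Phi^2$ is summable, and a bound segment has few possible values. So each relator contributes $N\Lambda^{-\ell}\ell^{O(1)}$ on average, and the diagram cannot exist if this is small.

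One kind of pair escapes this scheme, namely a segment glued to a copy of itself with almost no shift. Such a segment nearly commutes with a short non-trivial element. We leave its weight uncorrected, and so we need $\Phi$ itself to be summable on centralizers. This is the only place where torsion matters.

\section{Axioms, and statement of the general theorem}

For each $\ell$ let $\nu=\nu_\ell$ be a probability measure on the ball of radius $\ell$ in $G$. We say that $\nu$ has \emph{rate} $\Lambda$ if there are a constant $A$ and functions $\Phi=\Phi_\ell:G\to(0,\infty)$ satisfying the following for large $\ell$.

\begin{axiom}\label{ax1}
$\Phi(1)\geq1$, $\Phi(x^{-1})=\Phi(x)$, and $\Phi(xa)\geq e^{-A}\Phi(x)$ for every letter $a$.
\end{axiom}

\begin{axiom}\label{ax2}
$\sum_{x\in G}\Phi(x)^2\leq\ell^A$.
\end{axiom}

\begin{axiom}\label{ax3}
For each fixed torsion element $u\neq1$, $\sum_{x\in Z(u)}\Phi(x)=O(\ell^A)$.
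\end{axiom}

\begin{axiom}\label{ax4}
If $k\geq1$ and $\norm{x_1\cdots x_k}=\sum\norm{x_j}$, then $\nu(x_1\cdots x_k)\leq\Lambda^{-\ell}\prod_j\ell^A\Phi(x_j)$.
\end{axiom}

Axiom~\ref{ax1} implies
\begin{equation}\label{lip}
\Phi(ux^{\pm1}v)\geq e^{-A(\norm u+\norm v)}\Phi(x)
\qquad\text{and}\qquad
\Phi(x)\geq e^{-A\norm x}.
\end{equation}

\begin{thm}\label{tech}
Let $G$ be non-elementary hyperbolic and let $\nu$ have rate $\Lambda$. There is a constant $C$ such that, for large $\ell$, the following holds for $N\geq1$ independent relators of law $\nu$. With probability at least $1-\ell^CN\Lambda^{-\ell}$, the group $G_R$ is non-elementary hyperbolic, and no non-trivial element of norm at most $\log\ell$ becomes trivial in it.
\end{thm}

The proof is in Section~\ref{proofsec}. We first deduce Theorem~\ref{main}.

\section{Application to the three models}

\subsection{Checking the axioms}

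\begin{prop}\label{words}
Let $\xi\geq\sqrt q$ be such that $2m\rho_H\leq\xi+q/\xi$ for $H=1$ and for the centralizer $H$ of each non-trivial torsion element. Let $\tilde\nu$ be a probability measure on reduced words of length at most $\ell$, with $\tilde\nu(w)=O(\Lambda^{-\ell}\xi^{-\abs w})$. Then its image $\nu$ in $G$ has rate $\Lambda$.
\end{prop}

\begin{proof}
Put $z=\ell/((\ell+1)\xi)$, and let $\Phi(x)$ be the sum of $z^{\abs w}$ over the reduced words $w$ representing $x$. Multiplication by a letter is a bijection of $F_m$ that changes lengths by one, so Axiom~\ref{ax1} holds. For the subgroups $H$ in the statement, \eqref{cheb} shows that $\sum z^n\sigma_n$ has norm at most $2(\ell+1)^2$ on $L^2(G/H)$. Apply this operator to the unit mass $\mathbf 1_H$ at the coset $H$. For $H=1$ we get Axiom~\ref{ax2}, and for $H=Z(u)$ the value at $H$ gives Axiom~\ref{ax3}.

For Axiom~\ref{ax4}, let $\gamma$ be a geodesic from $1$ to $x=x_1\cdots x_k$ through the points $y_j=x_1\cdots x_j$. By (H1) there is an integer $\lambda=O(\log\ell)$ such that any edge path of length at most $2\ell$ comes within $\lambda$ of each vertex of any geodesic with the same endpoints. Let $w$ be a reduced word of length at most $\ell$ representing $x$, seen as a path from $1$. For $0<j<k$, let $t_j$ be the first time at which this path is within $\lambda$ of the part of $\gamma$ from $y_j$ to $x$. The $t_j$ are non-decreasing.

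Stop the path at time $t_j$ and extend it by at most $\lambda$ edges to that part of $\gamma$. The resulting path comes within $\lambda$ of $y_j$, and it cannot do so before time $t_j$. Hence at time $t_j$ the path $w$ is within $2\lambda$ of $y_j$.

Cutting at the times $t_j$ writes $w=w_1\cdots w_k$, where $w_j$ represents $u_{j-1}^{-1}x_ju_j$, with $u_0=u_k=1$ and $\norm{u_j}\leq2\lambda$. Since $\xi^{-\abs w}\leq3z^{\abs w}$, we get
\[
\nu(x)\leq O(\Lambda^{-\ell})\sum_{u_1,\ldots,u_{k-1}}\prod_j\Phi(u_{j-1}^{-1}x_ju_j).
\]
Each $u_j$ takes $\ell^{O(1)}$ values, and \eqref{lip} finishes the proof.
\end{proof}

Suppose that $E=1$, and take $\xi=\max_{H\in\HH}\xi_H$. In the reduced model $\tilde\nu(w)=O(q^{-\ell})$ and $\abs w=\ell$, so the proposition gives the rate $q/\xi$. In the plain model, \eqref{freecount} gives the rate $2m/(\xi+q/\xi)$. Both are equal to $\Lambda$. The next statement covers the geodesic model.

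\begin{prop}\label{geod}
Suppose that $\nu(x)=O(e^{-g\ell})$ on the ball of radius $\ell$. Let $\beta\leq g/2$ satisfy $\beta\leq g-g_{Z(u)}$ for all torsion elements $u\neq1$. Then $\nu$ has rate $e^\beta$.
\end{prop}

\begin{proof}
Take $\Phi(x)=\exp(-(g-\beta+1/\ell)\norm x)$. Axiom~\ref{ax1} is clear. By (H4), the sums in Axioms~\ref{ax2} and~\ref{ax3} are $O(\sum_n(n+1)e^{-n/\ell})=O(\ell^2)$. Finally, $\Phi$ is multiplicative along geodesics, and $e^{-\beta\ell}\Phi(x)\geq e^{-g\ell-1}$ when $\norm x\leq\ell$.
\end{proof}

\subsection{Passing to the quotient by the virtual centre}

In general put $\bar G=G/E$. A non-trivial torsion element $\bar u$ of $\bar G$ lifts to a torsion element $u\notin E$. The preimage $Z'$ of $Z(\bar u)$ acts by conjugation on the finite set $uE$, so $Z(u)$ has finite index in $Z'$. It follows that $g_{Z(\bar u)}=g_{Z(u)}$. Also $L^2(G/Z')$ embeds equivariantly in $L^2(G/Z(u))$, so $\rho_{Z(\bar u)}\leq\rho_{Z(u)}$. In the same way $\bar G$ has growth rate $g$ and spectral radius at most $\rho_1$.

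In the geodesic model, the image of a relator in $\bar G$ has norm at most $\ell$ and takes each value with probability at most $\abs Ee^{-g\ell}$. So in all three models Propositions~\ref{words} and~\ref{geod} apply to $\bar G$, with the constants $\xi$ and $\Lambda$ of $G$. The map $G_R\to\bar G_R$ has finite kernel. Hence Theorem~\ref{tech} for $\bar G$ gives Theorem~\ref{main}(i).

\subsection{Collapse above the threshold}

We now prove Theorem~\ref{main}(ii). Its conclusion depends only on the conjugacy class of $H$, so we may fix $H\in\HH$.

\begin{lem}\label{birthday}
Let $p\geq0$ be a function on a countable set. Let $(\Omega_x)$ and $(\Omega'_x)$ be two families of sets of possible relators, each made of disjoint sets, such that $\Omega_x$ and $\Omega'_x$ have probability at least $p(x)$. Except with probability $O(1/(N\norm p_2))$, there is an $x$ such that $R$ meets both $\Omega_x$ and $\Omega'_x$.
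\end{lem}

\begin{proof}
By discarding relators at random we may suppose that the probabilities are exactly $p(x)$. Put $n=\lfloor N/2\rfloor$. Let $Y$ count the pairs $i\leq n<j\leq2n$ such that $r_i\in\Omega_x$ and $r_j\in\Omega'_x$ for some $x$. Its mean is $M=n^2\norm p_2^2$, and its variance is at most $M+2n^3\norm p_3^3\leq M+2M^{3/2}$. Apply Chebyshev's inequality.
\end{proof}

\begin{lem}\label{return}
In $L^2(G/H)$ we have, for large $n$,
\[
\norm{\sigma_1^n\mathbf 1_H}_2\geq n^{-O(1)}(2m\rho_H)^n
\qquad\text{and}\qquad
\norm{\sigma_n\mathbf 1_H}_2\geq n^{-O(1)}\xi_H^n .
\]
\end{lem}

\begin{proof}
The first inequality says that $\mu^{2n}(H)\geq n^{-O(1)}\rho_H^{2n}$. If $\rho_H=\rho_1$ it follows from (H5), since $\mu^{2n}(H)\geq\norm{\mu^n}_2^2$. Suppose then that $\rho_1=e^{-c}\rho_H$ with $c>0$. Put $\beta_n=\sup_{k\geq n}\rho_H^{-k}\mu^k(H)\leq1$. By the spectral theorem, $\beta_n=\rho_H^{-n}\mu^n(H)$ for even $n$.

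Consider a walk of even length $n$ ending in $H$, and the triangle spanned by its positions at times $0$, $n/2$ and $n$. By quasiconvexity, the internal points are at bounded distance from some $h\in H$. By (H1), there are $i,j\leq n/2$ such that the walk is at $hv$ at time $i$ and at $hv'$ at time $n-j$, with $\norm v,\norm{v'}=O(\log n)$. For given $i,j,v,v'$, this has probability at most
\[
\mu^i(Hv)\,\mu^{n-i-j}(v^{-1}v')\,\mu^j(v'^{-1}H).
\]
The middle factor is at most $\rho_1^{n-i-j}$. The first is at most $(2m)^{\norm v}\mu^{i+\norm v}(H)\leq n^{O(1)}\rho_H^i\beta_i$, and similarly for the last. As $\beta_n$ is non-increasing, there is $B\geq1$ such that for all $n\geq2$
\[
\beta_n\leq n^B\max_{i,j\leq n/2}\beta_i\beta_j\,e^{-c(n-i-j)} .
\]

Suppose that $\beta_{n_0}\leq\frac12(4n_0)^{-2B}$ for some large $n_0$, and put $\eps=1/(8n_0)$. We claim that $\beta_n\leq n^{-2B}e^{-\eps n}$ for all $n\geq n_0$. For $n\leq4n_0$ this follows from monotonicity. For larger $n$ use induction: a term with $i,j\geq n/4$ contributes at most $n^B(n/4)^{-4B}e^{-\eps n}$, and any other term at most $n^Be^{-cn/4}$. The claim contradicts $\limsup\beta_n^{1/n}=1$, and the first inequality is proved.

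If $\xi_H=\sqrt q$, the second inequality holds because $\sigma_n\mathbf 1_H$ has non-negative integer values with sum at least $q^n$. Otherwise let $\omega$ be the spectral measure of $\sigma_1$ at $\mathbf 1_H$, and let $T=2m\rho_H$. The first inequality at time $n^2$ gives $\int(t/T)^{2n^2}d\omega\geq n^{-O(1)}$. So the set $\{\abs t\geq T(1-1/n)\}$ has measure at least $n^{-O(1)}$. On this set $\abs{p_n(t)}\geq(\xi_H-O(1/n))^n$ by \eqref{cheb}. Integrate $p_n^2$.
\end{proof}

\paragraph{Plain and reduced words.} Fix two letters $s,s'$. We consider relators $s\,v\,w\,v'$ and $s'v\,w\,v'$, where $v,v'$ are fixed words of bounded length and $w$ ranges over a set $\mathcal W$ of words of length $n=\ell-O(1)$. We arrange that $v'=1$ in $G$ unless $H=1$.

In the plain model $v,v'$ are empty and $\mathcal W$ consists of all words. In the reduced model $\mathcal W$ consists of the reduced words with prescribed first and last letters. We choose these two letters so that the counting measure of $\mathcal W$, pushed to $G/H$, has $L^2$ norm at least $(2m)^{-2}\norm{\sigma_n\mathbf 1_H}_2$. We then choose $v,v'$ so as to make all the relators above cyclically reduced. For $v$ a single letter will do, since at most three of the $2m\geq4$ letters are forbidden. The same goes for $v'$ if $H=1$. If $H\neq1$, then $G$ has torsion, so some non-empty cyclically reduced word $c$ is trivial in $G$. We fix $c$ and take $v'=tt'c\,t'^{-1}t^{-1}$. Again at most three values are forbidden for the letter $t$, and then for the letter $t'$.

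For $x\in G/H$, let $\Omega_x$ and $\Omega'_x$ consist of the relators of the two kinds with $wH=x$. By Lemma~\ref{return}, we can apply Lemma~\ref{birthday} with $\norm p_2\geq\ell^{-O(1)}\Lambda_H^{-\ell}$. With the required probability we obtain $svwv'=s'vwhv'=1$ in $G_R$, for some $w$ and some $h\in H$. Then $ss'^{-1}=v'^{-1}hv'$, which lies in the image of $H$. Doing this for all $s,s'$ proves the result.

\paragraph{Elements of the sphere.} By (H4), each element of norm $\ell-2$, $\ell-1$ or $\ell$ has probability at least a constant times $e^{-g\ell}$. Suppose first that $g_H\leq g/2$. For a letter $a$, apply Lemma~\ref{birthday} to $\Omega_x=\{x\}$ and $\Omega'_x=\{xa\}$, where $\norm x=\ell-1$. Except with probability $O(e^{g\ell/2}/N)$, we get $a=1$ in $G_R$ for every $a$.

Suppose now that $g_H>g/2$. By (H4) there is a constant $L_0$ such that $H$ has at least a constant times $e^{g_H\ell}$ elements of norm between $\ell$ and $\ell+L_0$. Truncate them at length $\ell-1$. We find that some coset $Hv$ has at least a constant times $e^{g_H\ell}$ elements of norm $\ell-1$. So $Hv$, and $aHv$ for each letter $a$, have probability at least a constant times $\Lambda_H^{-\ell}$. Except with probability $O(\Lambda_H^\ell/N)$, the family $R$ meets all these sets. The image of $H$ then contains $v$, and hence every letter. This proves Theorem~\ref{main}(ii).

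\section{Proof of the general theorem}\label{proofsec}

\subsection{Relations and isoperimetry}

A finite family of words is \emph{bounding} if some product of conjugates of its members, each used once, is trivial in $G$. This depends neither on the order of the members nor on their starting points as cyclic words.

To \emph{merge} two members is to replace them by $UcVc^{-1}$, where $U,V$ are cyclic permutations of these members and $c$ is a word, the \emph{connector}. A \emph{tour} of the family is a word obtained by merging until one member is left. In the free group, a tour is a product of conjugates of the members, each used once. Appendix~\ref{apptours} contains the three geometric lemmas that we need about tours and polygons.

A \emph{face} is a pair $(i,\pm1)$, standing for the word $r_i^{\pm1}$. A \emph{relation} with boundary $w$ and size $n$ is a bounding family made of the word $w$ and of $n$ faces, with repetitions allowed. It is \emph{reduced} if one cannot delete two faces $(i,1)$ and $(i,-1)$ and still have a bounding family.

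Fix a constant $\kappa\geq13$, to be chosen in Section~\ref{nonelem}. Consider a relation with $n\leq\ell^\kappa$ and $\abs w\leq\ell^{\kappa+1}$. Applying Lemma~\ref{merge} $n$ times, we find a tour that is trivial in $G$ and has geodesic connectors of length $O(\log\ell)$. Indeed, the total length stays below $\ell^{\kappa+2}$ during the process. We call this a \emph{short tour}.

\begin{prop}\label{iso}
There is a constant $C$ such that, with probability at least $1-\ell^CN\Lambda^{-\ell}$, every reduced relation of size $n$ with $1\leq n\leq\ell^\kappa$ has a boundary $w$ satisfying $\norm w>n\log\ell$.
\end{prop}

Let us first see why this implies hyperbolicity. We use the local-global principle in the following form; see also \cite[Appendix~A]{Oll04}.

\begin{thm}[Papasoglu~\cite{Pap}]\label{pap}
Consider a finite presentation whose relators have length at most $3$, and an integer $K\geq1$. Suppose that every null-homotopic word $v$ with $K^2/2\leq\Area(v)\leq240K^2$ satisfies $\abs v^2\geq2\cdot10^4\Area(v)$. Then every null-homotopic word with $\Area(v)\geq K^2$ satisfies $\Area(v)\leq K\abs v$.
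\end{thm}

Present $G_R$ by adding $R$ to a fixed finite presentation of $G$.

\begin{prop}\label{hyp}
If the conclusion of Proposition~\ref{iso} holds, then every word $w$ that is trivial in $G_R$ has $\Area(w)\leq\ell^6\abs w$. Hence $G_R$ is hyperbolic. Moreover, no non-trivial element of $G$ of norm at most $\log\ell$ becomes trivial in $G_R$.
\end{prop}

\begin{proof}
We first show that $\Area(w)\leq\ell^\kappa$ implies $\Area(w)\leq\ell^2\abs w$. This is clear if $\abs w\geq\ell^\kappa$, or if $w=1$ in $G$. Otherwise take a relation with boundary $w$ of least size $n$. It is reduced and $1\leq n\leq\ell^\kappa$, so $n\leq\abs w$. A short tour $W$ has length $O(\ell\abs w)$. The linear isoperimetric inequality of $G$ then gives $\Area(w)\leq n+O(\abs W)\leq\ell^2\abs w$.

Now triangulate the presentation by adding a generator for each prefix of each relator, and write $\Area'$ for the new area. A null-homotopic word $v$ in the new generators expands to a word $w$ in the old ones, and
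\[
\abs w\leq\ell\abs v,\qquad\Area(w)\leq\Area'(v)\leq\ell\abs v+\ell\Area(w).
\]
So $\Area'(v)\leq\ell^{13}$ implies $\Area'(v)\leq\ell^5\abs v$. Theorem~\ref{pap} therefore applies with $K=\ell^6$, and gives the first assertion.

Finally, let $w\neq1$ in $G$ have norm at most $\log\ell$, and suppose that it is trivial in $G_R$. Then it is the boundary of a reduced relation with $1\leq n\leq\ell^6\log\ell$. This contradicts $\norm w>n\log\ell$.
\end{proof}

\subsection{Matches}\label{matches}

We turn to Proposition~\ref{iso}. In this subsection and the next, fix a reduced relation of size $1\leq n\leq\ell^\kappa$ with $\norm w\leq n\log\ell$. We may suppose that $w$ is geodesic.

A short tour labels a closed path in the Cayley graph of $G$. This path has at most $5n+1$ geodesic sides, since each merge cuts at most two sides and adds two. Each side is a part of $w$, of a connector, or of a face. A side coming from a face $(i,\pm1)$ has the form $t\mapsto y\,r_i(t)$ for some $y\in G$, where $t$ runs through an interval, upwards or downwards according to the sign.

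Apply Lemma~\ref{polygon} to this polygon. Discard the pairs in which one segment belongs to $w$ or to a connector. We call the remaining pairs \emph{matches}. There are $O(n)$ of them, and they cover all but $O(n\log\ell)$ letters of the faces.

A match consists of two intervals $I,I'$ of the same positive length, lying in faces with indices $i,i'$, and of an isometry $\tau:I\to I'$. If $y,y'$ are the translating elements of the two sides and $h=y'^{-1}y$, then
\begin{equation}\label{match}
\dist\big(h\,r_i(t),\ r_{i'}(\tau t)\big)\leq\lambda\qquad\text{for all integers }t\in I.
\end{equation}
Here $\lambda=O(\log\ell)$ is an integer, which we fix independently of the relation. The \emph{value} of an interval $[s,t]$ in a face of index $i$ is $r_i[s,t]$. By \eqref{match}, the values $x,x'$ of $I,I'$ satisfy
\begin{equation}\label{values}
x'=ux^{\pm1}v\qquad\text{with }\norm u,\norm v\leq\lambda .
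\end{equation}

\begin{lem}\label{nondeg}
If $i=i'$ and $\tau$ is increasing, then $h\neq1$.
\end{lem}

\begin{proof}
Paired segments run in opposite directions along the tour, so the two faces have opposite signs. For a letter of $I$ and a letter of $I'$, the elements $z$ of Lemma~\ref{cancel} are $yr_i^{\pm1}y^{-1}$ and $y'r_i^{\mp1}y'^{-1}$. If $h=1$ these are inverse to each other. By that lemma the relation is then not reduced.
\end{proof}

\subsection{Free, bound and neutral intervals}\label{marking}

Let $i_1,\ldots,i_J$ be the indices occurring in the relation, ordered so that their numbers of occurrences satisfy $m_1\geq\cdots\geq m_J$. We mark the two intervals of each match as follows.
\begin{enumerate}
\item If $i\neq i'$, the interval whose index comes earlier in the list is \emph{free}, and the other is \emph{bound}.
\item Suppose that $i=i'$ and $\tau(t)=c-t$. Cut the match in two at $t=c/2$ if this point is interior to $I$, giving up the middle letter if $c$ is odd. In each resulting match the two intervals lie on opposite sides of $c/2$. The lower one is \emph{free} and the upper one is \emph{bound}.
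\item Suppose that $i=i'$ and $\tau(t)=t+s$, where by symmetry $s\geq0$. If $s>\lambda+\delta$, then $I$ is \emph{free} and $I'$ is \emph{bound}.
\item If instead $0\leq s\leq\lambda+\delta$, both intervals are \emph{neutral}.
\end{enumerate}
The maximal uncovered intervals of the faces are also marked free; an empty face counts as one empty free interval. In this way the faces are cut into $O(n)$ marked intervals in all.

We now show that neutral and bound intervals have few possible values. Let $\NN$ be the set of $x$ with $\norm x\leq\ell$ such that $ux=xv$ for some $u,v\neq1$ of norm at most $2\lambda+\delta$.

\begin{lem}\label{neutral}
The value of a neutral interval lies in $\NN$, and $\sum_{x\in\NN}\Phi(x)\leq\ell^{O(1)}$.
\end{lem}

\begin{proof}
In case 4, \eqref{match} shows that $h$ moves each point $r_i(t)$, $t\in I$, by at most $2\lambda+\delta$. The same holds for $h^{-1}$ and $I'$. Since $h\neq1$ by Lemma~\ref{nondeg}, the first assertion follows by conjugating $h^{\pm1}$ to the two ends of the interval.

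There are $\ell^{O(1)}$ pairs $(u,v)$, and for each of them the solutions $x$ form at most one coset of $Z(u)$. If $u$ has infinite order, this coset has $O(\ell)$ elements of norm at most $\ell$ by (H3), and $\Phi\leq\ell^A$ by Axiom~\ref{ax2}. If $u$ has finite order, (H2) shows that the coset is $cZ(u_0)c'$, where $u_0\neq1$ belongs to a fixed finite set of torsion elements and $\norm c,\norm{c'}=O(\log\ell)$. Apply \eqref{lip} and Axiom~\ref{ax3}.
\end{proof}

Let $Y$ be a sequence of at most $\ell^\kappa$ elements of norm at most $\ell$, and let $\norm p\leq\ell$. We think of $Y$ as the earlier relators and of $p$ as a prefix of the current one. Let $\BB(Y,p)$ be the set of $x\in G$ satisfying one of the following.
\begin{enumerate}
\item[(a)] $x=u\,y[s,t]^{\pm1}v$, where $y$ is $p$ or a term of $Y$, and $\norm u,\norm v\leq\lambda$.
\item[(b)] There are integers $\lambda+\delta<s\leq\norm p$ and $0\leq k\leq\ell$, an element $h$, and a geodesic $\gamma$ parametrized by $[0,k+s]$, such that
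\[
\gamma(0)=p(\norm p-s),\qquad\gamma(s)=p,\qquad\gamma(k+s)=px,
\]
and $\dist(h\gamma(t),\gamma(t+s))\leq\lambda$ for all integers $0\leq t\leq k$.
\end{enumerate}

\begin{lem}\label{bound}
If a bound interval begins at position $t$ in a face of index $i_j$, then its value lies in $\BB\big((r_{i_1},\ldots,r_{i_{j-1}}),\,r_{i_j}(t)\big)$. Moreover $\#\BB(Y,p)\leq\ell^{O(1)}$ for all $Y$ and $p$.
\end{lem}

\begin{proof}
In cases 1 and 2 condition (a) holds, by \eqref{values}. In case 3 condition (b) holds, by \eqref{match}.

Clearly (a) allows $\ell^{O(1)}$ elements. In (b) there are $\ell^{O(1)}$ choices for $s$ and $k$, and then for $h$, since $h\gamma(0)$ is within $\lambda$ of $p$. Fix these choices, and let $\gamma,\gamma'$ be two geodesics as in (b). Suppose that $\dist(\gamma(t),\gamma'(t))\leq\delta$ for some integer $t\leq k$. Applying $h$, we get
\[
\dist(\gamma(t+s),\gamma'(t+s))\leq\delta+2\lambda .
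\]
So the Gromov product of these two points, based at $\gamma(0)$, is at least $t+s-\lambda-\delta/2\geq t+1$. By thinness, $\dist(\gamma(t+1),\gamma'(t+1))\leq\delta$. By induction from $t=0$, the displayed inequality holds for $t=k$. Thus $px$ is confined to a ball of radius $\delta+2\lambda$.
\end{proof}

\subsection{The counting argument}

The following definition does not refer to any relation. Let $\norm x\leq\ell$. A \emph{description of $x$ given $Y$} is a cutting of the word $x$ into $k\geq1$ consecutive pieces $x_1,\ldots,x_k$, each marked free, bound or neutral. We require that each neutral piece lie in $\NN$, and that each bound piece $x_j$ lie in $\BB(Y,x_1\cdots x_{j-1})$. The \emph{score} of the description is
\[
\prod_{x_j\text{ free}}\Phi(x_j)\Big/\prod_{x_j\text{ bound}}\Phi(x_j).
\]
By Axiom~\ref{ax4}, $\nu(x)$ times the score is at most
\[
\Lambda^{-\ell}\,\ell^{Ak}\prod_{x_j\text{ free}}\Phi(x_j)^2\prod_{x_j\text{ neutral}}\Phi(x_j).
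\]
Fix $k$ and the marks, and sum this expression over $x_k$, then over $x_{k-1}$, and so on. Each summation gives a factor at most $\ell^{O(1)}$. For a free piece this is Axiom~\ref{ax2}, for a neutral piece it is Lemma~\ref{neutral}, and for a bound piece it is Lemma~\ref{bound}. There are $3^k$ choices of marks. So there is a constant $B$ such that the sum of $\nu(x)$ times the score, over all $x$ and all descriptions with $k$ pieces, is at most $\Lambda^{-\ell}\ell^{Bk}$.

Let $\Psi(x\mid Y)$ be the sum, over all descriptions of $x$ given $Y$, of $\ell^{-(B+1)k}$ times the score. Then, for every $Y$,
\begin{equation}\label{mean}
\sum_x\nu(x)\,\Psi(x\mid Y)\leq\Lambda^{-\ell}\sum_{k\geq1}\ell^{-k}\leq\Lambda^{-\ell}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{iso}]
For a sequence of distinct indices $i_1,i_2,\ldots$, write $\Psi_j=\Psi(r_{i_j}\mid r_{i_1},\ldots,r_{i_{j-1}})$.

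Suppose that a relation as in Section~\ref{matches} exists, and take its indices in the order of Section~\ref{marking}. By Lemmas~\ref{neutral} and~\ref{bound}, each of the $m_j$ faces of index $i_j$ provides a description of $r_{i_j}$ given the earlier relators, and hence a lower bound for $\Psi_j$. Multiply these $n$ lower bounds. The total number of pieces is $O(n)$. By \eqref{values} and \eqref{lip}, each match with a free and a bound interval contributes at least $e^{-2A\lambda}$ to the product of the scores. Neutral intervals contribute nothing. The uncovered intervals have total length $O(n\log\ell)$, so by \eqref{lip} they contribute at least $\ell^{-O(n)}$. Therefore
\begin{equation}\label{lower}
\prod_{j=1}^J\Psi_j^{m_j}\geq\ell^{-C_0n}
\end{equation}
for a constant $C_0$ that does not depend on the relation.

Put $m_{J+1}=0$. The left side of \eqref{lower} equals $\prod_j(\Psi_1\cdots\Psi_j)^{m_j-m_{j+1}}$. The exponents are non-negative, and $\sum_jj(m_j-m_{j+1})=n$. So there is some $j\leq\ell^\kappa$ with
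\begin{equation}\label{event}
\Psi_1\cdots\Psi_j\geq\ell^{-C_0j}.
\end{equation}

On the other hand, for fixed distinct indices, \eqref{mean} and independence show that $\Psi_1\cdots\Psi_j$ has expectation at most $\Lambda^{-\ell j}$. By Markov's inequality, the probability that \eqref{event} holds for some $j$ and some distinct $i_1,\ldots,i_j$ is at most
\[
\sum_{j\geq1}\big(\ell^{C_0}N\Lambda^{-\ell}\big)^j .
\]
The proposition follows with $C=C_0+1$.
\end{proof}

\subsection{The quotient is not elementary}\label{nonelem}

The proof that a linear isoperimetric inequality implies thin triangles \cite[III.H.2.9]{BH} bounds the hyperbolicity constant by a universal polynomial in the isoperimetric constant and the maximal length of a relator. So, in the situation of Proposition~\ref{hyp}, triangles in $G_R$ are $\delta'$-thin with $\delta'=\ell^c$, for an absolute integer constant $c\geq4$. We choose $\kappa=c+9$.

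If $G_R$ is elementary, its ball of radius $t$ has at most $(2t+1)(2m)^{O(\delta')}$ elements. To see this, suppose first that $G_R$ is finite, of diameter $D$. The midpoint of a diameter is within $D/2+O(\delta')$ of every vertex, and by homogeneity it is at distance $D$ from some vertex. So $D=O(\delta')$. If $G_R$ is two-ended, every vertex lies on a bi-infinite geodesic, and all these geodesics are within $O(\delta')$ of one another. The bound follows in both cases.

Draw $k=\ell^{c+1}$ further relators $r_{N+1},\ldots,r_{N+k}$, and apply Proposition~\ref{iso} to the enlarged family. This changes only the constant $C$, and the conclusion passes to the subfamily $R$. Suppose that the conclusion holds and that $G_R$ is elementary.

Consider the $2^k$ products, in increasing order, of subsets of the new relators. They have length at most $k\ell$, and the ball of that radius in $G_R$ has fewer than $2^k$ elements. So two of them are equal in $G_R$. By Proposition~\ref{hyp}, this equality has area at most $2k\ell^7$. It gives a relation with empty boundary and size at most $2k\ell^7+2k\leq\ell^\kappa$, in which some new index occurs exactly once. Delete pairs of opposite faces until the relation is reduced. The face with that index remains, so the size is still positive. This contradicts Proposition~\ref{iso}.

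Theorem~\ref{tech} is proved, and with it Theorem~\ref{main}.

\appendix

\section{Appendix: Tours and polygons}\label{apptours}

The first lemma is an algebraic counterpart of the cutting of diagrams with holes in \cite[Appendix~B]{Oll04}.

\begin{lem}\label{merge}
Let $w_1,\ldots,w_n$ be a bounding family with $n\geq2$. Let $M$ be at least $n$ and at least the total length of the words. Then two members can be merged, with a geodesic connector of length $O(\log M)$, so that the family remains bounding.
\end{lem}

\begin{proof}
Write $x_1\cdots x_n=1$ with $x_i=g_iw_ig_i^{-1}$. Choose the order of the members, their cyclic permutations and the $g_i$ so as to minimize $\sum\norm{g_i}$. Put $P_j=x_1\cdots x_j$ and $z_i=P_iP_{i-1}^{-1}$.

The word $g_1w_1g_1^{-1}\cdots g_nw_ng_n^{-1}$ labels a closed path. For each $i$ it contains a geodesic \emph{stem} from $P_{i-1}$ to $P_{i-1}g_i$, a \emph{rim} labelled $w_i$, and a second stem, which is the translate of the first by $z_i$ and ends at $P_i$. If $y$ is a vertex of rim $i$, and $U$ is the cyclic permutation of $w_i$ starting there, then $z_i=yUy^{-1}$.

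It suffices to find vertices $y,y'$ on rims $i<j$ with $\dist(y,y')=O(\log M)$. Indeed, let $U,V$ be the corresponding cyclic permutations and $c=y'^{-1}y$. Then $z_jz_i$ is conjugate to $VcUc^{-1}$. Since $z_n\cdots z_1=1$, the product of $z_jz_i$ with suitable conjugates of the other $z_k$ is trivial.

Deleting $x_i$ from the product, and inserting $P_j^{-1}z_iP_j$ just after the $j$-th place, leaves the product unchanged. So minimality gives
\begin{equation}\label{minimal}
\dist(P_j,y)\geq\norm{g_i}\qquad\text{for every $j$ and every vertex $y$ of rim $i$.}
\end{equation}

By (H1), there is an integer $\lambda=O(\log M)$, with $\lambda\geq1$, such that each vertex of a stem is within $\lambda$ of a vertex of a rim or of another stem. Let $D=D_0\lambda$ for a large integer constant $D_0$, and choose $i$ with $\norm{g_i}$ maximal. If $\norm{g_i}\leq D$, then rims $1$ and $2$ are within $2D$ and we are done.

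Otherwise let $y_0=P_{i-1}g_i$. For $\lambda<t\leq D$, let $p(t)$ be the vertex at distance $t$ from $y_0$ on the first stem of index $i$. Let $p'$ be a vertex within $\lambda$ of $p(t)$, on a rim or on another stem. By \eqref{minimal}, $p'$ is not on rim $i$. If it is on another rim, we are done.

So suppose that $p'$ is on a stem of index $j$, at distance $t'$ from the rim end of that stem. Apply \eqref{minimal} to $y_0$ and the other end of that stem. This gives
\[
\norm{g_i}\leq\norm{g_j}-t'+\lambda+t,
\]
so $t'\leq t+\lambda$. If $j\neq i$, then rims $i$ and $j$ are within $2D+2\lambda$ and we are done. If $j=i$, then $p'=z_ip(t')$. Applying \eqref{minimal} to $P_{i-1}$ and $z_iy_0$ gives $t\leq t'+\lambda$ as well. Hence $\dist(p(t),z_ip(t))\leq2\lambda$.

It remains to rule out that this last case occurs at both $p_1=p(\lambda+1)$ and $p_2=p(D)$. If it did, $u=p_1^{-1}z_ip_1$ and $v=p_2^{-1}z_ip_2$ would be conjugate elements of norm at most $2\lambda$. By (H2), $v=cuc^{-1}$ with $\norm c=O(\lambda)$, the constant being independent of $D_0$. Then $x_i=g'w_ig'^{-1}$, where
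\[
g'=(P_{i-1}^{-1}p_2)\,c\,(p_1^{-1}y_0),\qquad\norm{g'}\leq\norm{g_i}-D+O(\lambda).
\]
For large $D_0$ this contradicts minimality.
\end{proof}

\begin{lem}\label{cancel}
Let $W$ be a tour that is trivial in $G$, read as a closed path from $1$. Given a letter of a member of the family, let $p$ be the vertex at which the path starts to read this letter. Let $U$ be the cyclic permutation of the member that begins with this letter, and put $z=pUp^{-1}$. If two letters from different members give mutually inverse elements $z$, then the family remains bounding after these two members are deleted.
\end{lem}

\begin{proof}
Insert the corresponding word $U^{-1}$ just before each of the two letters, both in $W$ and in the two members. The two members become freely trivial. The new word $W'$ is a tour of the new family, so it is freely a product of conjugates of the other members. If $z,z'$ are the two elements, in their order along $W$, then $W'=z^{-1}z'^{-1}W=1$ in $G$.
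\end{proof}

The last lemma is a form of the approximation of hyperbolic polygons by trees; compare \cite{Ols} and \cite[Appendix~B]{Oll04}.

\begin{lem}\label{polygon}
Consider a closed edge path made of $M\geq2$ geodesic sides. There are $O(M)$ non-overlapping subsegments of the sides, made of whole edges, which cover all but $O(M)$ edges of the path and are grouped in pairs. Two paired segments have the same length. When one is run forwards and the other backwards, they stay at distance $O(\log M)$.
\end{lem}

\begin{proof}
Adding a trivial side if needed, suppose that $M\geq3$. Triangulate the polygon by repeated halving, with geodesic diagonals, so that the dual tree has diameter $O(\log M)$. In each triangle, thinness pairs every point of a side, other than the vertices and internal points, with a point of another side at distance at most $\delta$.

Start from an interior point of a side of the polygon, and follow these pairings from triangle to triangle. The trajectory never backtracks in the dual tree. So, unless it meets an internal point, it reaches another side of the polygon after $O(\log M)$ steps. Trajectories are reversible, so each of the $3(M-2)$ internal points stops at most one of them.

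The starting points of the stopped trajectories, and the corners of the polygon, cut the path into at most $4M$ open intervals. Following trajectories pairs these intervals by isometries, which take vertices of the Cayley graph to vertices. The isometries reverse orientation, because orientation is reversed once in each triangle and once at each diagonal. Keep in each interval the edges that it contains entirely.
\end{proof}

\section{Appendix: Quotients beyond the threshold}

We prove Theorem~\ref{beyond}.

\paragraph{The group.} Write $Q=\langle X\mid v_1,\ldots,v_k\rangle$ with $\#X\geq2$. Let
\[
P=\big(F(X)\times\langle u\rangle\big)*\langle y\rangle,
\]
where $u$ has order $2$ and $y$ has infinite order. Put $v_0=y$, and let $G$ be the quotient of $P$ by the relators
\[
v_j\prod_{n=100j+1}^{100j+100}y^{2n}u\,y^{-2n}u\qquad(0\leq j\leq k).
\]
As a cyclic word in the free product, each relator has $400$ syllables. A given power of $y$ occurs at most once in the relators and at most once in their inverses. It follows that the complete syllables of a piece form at most a word $uy^{2n}uy^{-2n}u$, so a piece has at most $7$ syllables.

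Thus the condition $C'(1/6)$ over the free product holds. Under this condition the factors embed in the quotient \cite[Section~V.9]{LS}, and a quotient of a free product of hyperbolic groups by finitely many relators is hyperbolic~\cite{Pan}. So $G$ is hyperbolic, and it is non-elementary since it contains $F(X)$.

Killing $u$ in $G$ gives $Q$. The normal closure of $u$ contains $y$, which has infinite order, so $u\notin E$. Therefore $H=Z(u)$ belongs to $\HH$.

\paragraph{Early collapse.} Generate $G$ by $X$, $y$, $u$, and a basis $t_1,\ldots,t_n$ of a free subgroup of $F(X)$. Then $m=n+m_0$ with $m_0$ fixed. All the $t_i$ lie in $H$, so
\[
\rho_H\geq n/m,\qquad\xi_H\geq2n-\sqrt q,\qquad\log(2n-1)\leq g_H\leq g\leq\log q .
\]
In each model, therefore, $\Lambda_H\to1$ and $b\to\infty$ as $n\to\infty$. Choose $n$ so large that $\Lambda_H<b^\eps$.

At density $d>\eps$, Theorem~\ref{main}(ii) shows that with probability tending to $1$ the image of $H$ contains all words of even length. It also contains the letter $t_1$, so it is all of $G_R$. Thus $u$ is central in $G_R$, and $G_R/\langle u\rangle=Q_R$. This is the first assertion.

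\paragraph{Failure of hyperbolicity.} Now let $Q=Q'\times Q''$, where $Q'=F(x_1,x_2)$ and $Q''=F(x_3,x_4)$. Take $X=\{x_1,\ldots,x_4\}$ and
\[
t_i=x_1^ix_2x_1^{-i}\,x_3^ix_4x_3^{-i}.
\]
The images of the $t_i$ in $Q'$ are a basis of a free subgroup. So, with respect to the images of our $m$ generators, the operator $\sigma_1$ on $L^2(Q')$ has norm at most $T=2\sqrt{2n-1}+2m_0$. Write $T=\xi+q/\xi$ with $\xi\geq\sqrt q$.

In each of the three models, a relator of $G$ is given by a word of length at most $\ell$, and each word occurs with probability $O((2n-1)^{-\ell})$. By \eqref{freecount}, its free reduction equals a given word $w$ with probability
\[
O\big((2n-1)^{-\ell}\,T^\ell\,\xi^{-\abs w}\big).
\]
The group $Q'$ is torsion-free. Proposition~\ref{words} therefore shows that the image of a relator in $Q'$ has rate $(2n-1)/T$. For large $n$ this exceeds $(2m)^{1/2-\eps}$, while $N\leq(2m)^{d\ell}$. By Theorem~\ref{tech}, for $d<1/2-\eps$ the group $Q'_R$ is non-elementary hyperbolic with probability tending to $1$. The same holds for $Q''_R$.

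The images of $Q'$ and $Q''$ in $Q_R$ commute, and they map onto $Q'_R$ and $Q''_R$ respectively. In particular $Q_R$ is infinite. Suppose that it is hyperbolic. The image of $Q''$ is an infinite subgroup, so it contains an element of infinite order. The centralizer of this element is virtually cyclic and contains the image of $Q'$. This is impossible, since that image maps onto $Q'_R$. So $Q_R$ is not hyperbolic, and neither is its finite extension $G_R$. \qed

\begin{thebibliography}{Oll04}

\bibitem[Ash]{Ash} C.~J.~Ashcroft, \emph{Property (T) in random quotients of hyperbolic groups at densities above $1/3$}, arXiv:2202.12318.

\bibitem[BH]{BH} M.~R.~Bridson, A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Coo]{Coo} M.~Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

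\bibitem[DFW]{DFW} F.~Dahmani, D.~Futer, D.~T.~Wise, \emph{Growth of quasiconvex subgroups}, Math. Proc. Cambridge Philos. Soc. 167 (2019), 505--530.

\bibitem[DJ+]{DJ} M.~Duchin, K.~Jankiewicz, S.~C.~Kilmer, S.~Leli\`evre, J.~M.~Mackay, A.~P.~S\'anchez, \emph{A sharper threshold for random groups at density one-half}, Groups Geom. Dyn. 10 (2016), 985--1005.

\bibitem[Gou]{Gou} S.~Gou\"ezel, \emph{Local limit theorem for symmetric random walks in Gromov-hyperbolic groups}, J. Amer. Math. Soc. 27 (2014), 893--928.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem[dlH]{dlH} P.~de la Harpe, \emph{Groupes hyperboliques, alg\`ebres d'op\'erateurs et un th\'eor\`eme de Jolissaint}, C. R. Acad. Sci. Paris S\'er. I 307 (1988), 771--774.

\bibitem[Kap]{Kap} I.~Kapovich, \emph{The nonamenability of Schreier graphs for infinite index quasiconvex subgroups of hyperbolic groups}, Enseign. Math. 48 (2002), 359--375.

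\bibitem[LS]{LS} R.~C.~Lyndon, P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Oll04]{Oll04} Y.~Ollivier, \emph{Sharp phase transition theorems for hyperbolicity of random groups}, Geom. Funct. Anal. 14 (2004), 595--679; arXiv:math/0301187.

\bibitem[Oll05]{Oll05} Y.~Ollivier, \emph{A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, Sociedade Brasileira de Matem\'atica, 2005.

\bibitem[Ols]{Ols} A.~Yu.~Ol'shanski\u{\i}, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. 3 (1993), 365--409.

\bibitem[Pan]{Pan} A.~E.~Pankrat'ev, \emph{Hyperbolic products of groups}, Moscow Univ. Math. Bull. 54 (1999), no.~2, 9--12.

\bibitem[Pap]{Pap} P.~Papasoglu, \emph{An algorithm detecting hyperbolic groups}, in: Geometric and computational perspectives on infinite groups, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 25, Amer. Math. Soc., 1996, 193--200.

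\bibitem[Rip]{Rips} E.~Rips, \emph{Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

\end{thebibliography}

\end{document}
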